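\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\ZZ{{\mathbb{Z}}}
\def\CC{{\mathbb{C}}}
\def\PP{{\mathbb{P}}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[A Kummer construction for Chern slopes]{A Kummer construction of simply connected surfaces with Chern slopes dense in $[1,3]$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Roulleau and Urz\'ua that the Chern slopes of simply connected minimal surfaces of general type are dense in $[2,3]$, both among spin and among non-spin surfaces. One family, with two integer parameters, covers both cases and the whole interval $[1,3]$. It is obtained by dividing smooth cyclic covers of a blown-up abelian surface by an involution with isolated fixed points.
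\end{abstract}

\maketitle

%---------------------------------------------------------------
\section{Introduction} \label{intro}

The \textit{Chern slope} of a minimal complex surface of general type $X$ is the ratio $c_1^2(X)/c_2(X)$. By the Bogomolov-Miyaoka-Yau inequality it is at most $3$, and the surfaces of slope $3$ are ball quotients, so they have infinite fundamental group; see \cite[VII]{BHPV04}.

For a long time it was unknown how close to this bound a simply connected surface can be. Persson \cite{Per81} treated slopes below $2$, Moishezon and Teicher \cite{MT87} went beyond $2$, and Urz\'ua \cite{U10} approached $71/26$. The same question for \textit{spin} surfaces, those whose canonical class is divisible by $2$, was studied in \cite{PPX96}. Roulleau and Urz\'ua \cite{RU15} settled both questions by proving density in $[2,3]$. Later work such as \cite{TU19,FL26,FHP26} relies on their surfaces, and we know of no other proof of their theorem. The purpose of this note is to give a simpler one.

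\begin{theorem} \label{main}
Every $r\in[1,3]$ is a limit of Chern slopes of simply connected minimal surfaces of general type which are spin, and also of such surfaces which are not spin.
\end{theorem}

This contains \cite[Theorem 1.1]{RU15}, as well as the sharper forms proved there, whose intervals are $[11/8,3]$ in the spin case and $[1,3]$ in the non-spin case.

As in \cite{RU15}, the source of the number $3$ is an arrangement of elliptic curves with only quadruple points on an abelian surface $A$. It is due to Hirzebruch \cite{Hirz84}, who used it to build irregular surfaces with slopes tending to $3$. Roulleau and Urz\'ua move the arrangement to a rational surface by a quotient of order $3$, add further curves, and take cyclic covers branched along a nodal divisor. These covers have cyclic quotient singularities. Their resolution enters the Chern numbers, through Dedekind sums and continued fractions, and also the proofs of the spin property and of minimality.

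We stay on $A$, and make two changes. First, we give Hirzebruch's four families of curves the multiplicities $-3,1,1,1$ modulo the degree $m$ of the cover, and all the curves that we add are parallel to the first family and have multiplicity $-1$. The multiplicities then add up to zero at \textit{every} singular point. After blowing up each of these points once, the branch curve is smooth, and so is the cover $S$. Second, we translate the arrangement so that it is symmetric under $-1$ and misses the $2$-torsion points. We show that $\pi_1(S)$ injects into $\pi_1(A)$, and so the quotient of $S$ by $-1$ is simply connected for the same reason as a Kummer surface. Its only singularities are ordinary double points. Its resolution is spin when $m$ is even, since an explicit $2$-form has even divisor, and is non-spin when $m$ is odd, since it contains a curve of self-intersection $-m$.

Several ideas are borrowed. From \cite{RU15} we take the choice of multiplicities which leaves the exceptional curves over the quadruple points unbranched, and the addition of fibers to vary the slope. Controlling $\pi_1$ by a fiber lying over a branch curve comes from \cite{U10,RU15}, and rests on a standard lemma \cite{N83,X91}. The argument for the quotient is the classical one for Kummer surfaces, and is an instance of the principle in \cite{A68}. Configurations of curves were transported from abelian to Kummer surfaces, for another purpose, in \cite{R17}.

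A base change, as in \cite{RU15}, also recovers their result on surface groups.

\begin{corollary} \label{fund}
Let $q>0$ be an integer. Every $r\in[1,3]$ is a limit of Chern slopes of minimal surfaces of general type whose fundamental group is that of a curve of genus $q$.
\end{corollary}

The arrangement is described in \S\ref{arr}, and the cover $S$ in \S\ref{cov}. In \S\ref{spinsec} we pass to the quotient and prove the spin half of Theorem \ref{main}. The other half and the corollary are in \S\ref{other}. No result of \cite{RU15} or \cite{Hirz84} is assumed.

\subsection*{Conventions}
We work over $\CC$. A $j$-point of an arrangement of smooth curves is a point lying on exactly $j$ of them, with pairwise distinct tangents. The $n$-torsion subgroup of an abelian variety $A$ is $A[n]$. We write $e$ for the topological Euler characteristic, so that $c_2=e$ for a smooth projective surface.

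%---------------------------------------------------------------
\section{Symmetric elliptic arrangements} \label{arr}

Fix integers $m\geq 4$ and $k\geq 1$, with $m$ not divisible by $3$.

Let $\zeta=e^{2\pi i/6}$, $\Lambda=\ZZ[\zeta]$, $T=\CC/\Lambda$, and $A=T\times T$, with coordinates $(z,w)$. Following Hirzebruch, consider the homomorphisms $A\to T$
$$\ell_0=z,\qquad \ell_1=w,\qquad \ell_2=w-z,\qquad \ell_3=w-\zeta z.$$
Up to sign, the determinant of any two of these linear forms is $1$, $\zeta$ or $1-\zeta=\zeta^{-1}$, a unit of $\Lambda$. Hence
\begin{equation} \label{iso}
(\ell_i,\ell_j)\colon A\to T\times T \ \text{ is an isomorphism for } 0\leq i<j\leq 3.
\end{equation}
In particular each $\ker\ell_i$ is an elliptic curve, and contains three of the fifteen points of order $2$ in $A$. So we can choose $a\in A[2]$ with $\ell_i(a)\neq0$ for all $i$. Set
$$\Sigma_i=\{u\in T \mid 2mu=\ell_i(a)\},\qquad i=0,1,2,3.$$
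Each $\Sigma_i$ has $4m^2$ elements, is invariant under $-1$, and misses $T[2]$. Choose one more set $\Sigma_4\subset T$ invariant under $-1$, having $4mk$ elements and missing $T[2]\cup\Sigma_0$. Put $\ell_4=\ell_0=z$, and define
$$D_i=\ell_i^{-1}(\Sigma_i),\qquad D=D_0+D_1+D_2+D_3+D_4.$$
Each $D_i$ is a disjoint union of elliptic curves of self-intersection $0$. The arrangement $D$ is invariant under $-1$ and misses $A[2]$.

\begin{proposition} \label{points}
The singularities of $D$ are $t_4=16m^4$ $4$-points, each lying on $D_0,D_1,D_2,D_3$, and $t_2=48km^3$ $2$-points, each lying on $D_4$ and on one of $D_1,D_2,D_3$.
\end{proposition}

\begin{proof}
For $i\leq3$, the curve $D_i$ is given by $\ell_i(2mx-a)=0$. By \eqref{iso}, any two of these four curves meet transversally in the same set $\{x\in A\mid 2mx=a\}$, which has $(2m)^4$ elements. The curve $D_4$ misses $D_0$, and hence this set. By \eqref{iso} again, it meets each of $D_1,D_2,D_3$ transversally in $4mk\cdot4m^2$ points.
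\end{proof}

%---------------------------------------------------------------
\section{Smooth cyclic covers} \label{cov}

Let $\sigma\colon Y\to A$ be the blow-up at the singular points of $D$, with exceptional divisor $E=\sum_p E_p$. The strict transform $\bar D=\sum_i\bar D_i$ of $D$ is a disjoint union of smooth elliptic curves. We use the multiplicities
$$\nu_0=m-3,\qquad \nu_1=\nu_2=\nu_3=1,\qquad \nu_4=m-1.$$
They are coprime to $m$, and by Proposition \ref{points} they add up to $m$ at each singular point of $D$.

Let $\wp$ be the Weierstrass function of $T$, and take $c\in T$ outside $T[2]$ and all the $\Sigma_i$. The even function
$$\theta_i(u)=\prod_{s\in\Sigma_i/\pm1}\frac{\wp(u)-\wp(s)}{\wp(u)-\wp(c)}$$
has simple zeros on $\Sigma_i$, poles of order $|\Sigma_i|/2$ at $\pm c$, and no other zeros or poles. Note that $2m$ divides $|\Sigma_i|/2$. Therefore $g=\prod_{i=0}^4(\theta_i\circ\ell_i)^{\nu_i}$ is an even rational function on $A$, regular and nonzero at the points of $A[2]$, with divisor $\sum_i\nu_iD_i-2mP$ for some divisor $P$. On $Y$ we get
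\begin{equation} \label{divg}
\dv(g)=\sum_i\nu_i\bar D_i+mE-2m\,\sigma^*P.
\end{equation}

Let $f\colon S\to Y$ be the normalization of $Y$ in the field extension given by
$$y^m=g,$$
and let $\rho=\sigma\circ f\colon S\to A$. The degree is $m$, since $g$ has a simple zero along $\bar D_1$. By \eqref{divg}, $f$ is \'etale outside $\bar D$. Near a point of $\bar D_i=\{x=0\}$ it is analytically the normalization of $y^m=x^{\nu_i}$, which is $t^m=x$ because $\gcd(\nu_i,m)=1$. Thus $S$ is a smooth projective surface, and $f^*\bar D_i=mR_i$, where $R_i$ maps isomorphically onto $\bar D_i$.

The curve $\Gamma_p=f^*E_p$ is smooth and connected, because $E_p$ meets $\bar D$ and does so transversally. It has $\Gamma_p^2=-m$. If $p$ is a $2$-point, then $\Gamma_p\simeq\PP^1$, being a cyclic cover of $\PP^1$ with two branch points. Write $R=\sum_iR_i$, $\Gamma=\sum_p\Gamma_p$, and $\omega=\rho^*(dz\wedge dw)$. The ramification formula and \eqref{divg} give
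\begin{equation} \label{divs}
\dv(\omega)=\Gamma+(m-1)R,\qquad \dv(y)=\sum_i\nu_iR_i+\Gamma-2\rho^*P.
\end{equation}

\begin{proposition} \label{chernS}
The class $K_S$ is nef, and
$$c_1^2(S)=m(t_2+3t_4)-\frac{2t_2+4t_4}{m}>0,\qquad c_2(S)=m(t_2+t_4).$$
\end{proposition}

\begin{proof}
The components of the effective canonical divisor $\dv(\omega)$ are curves of self-intersection $-m$ and elliptic curves of negative self-intersection. By adjunction $K_S$ is positive on all of them, so it is nef. Since $e(\bar D)=0$, we have $e(S)=m\,e(Y)=m(t_2+t_4)$. Finally, $E^2=-(t_2+t_4)$ and $E\cdot\bar D=-\bar D^2=2t_2+4t_4$, so
\[K_S^2=m\Big(E+\frac{m-1}{m}\bar D\Big)^2=-m(t_2+t_4)+\Big(m-\frac1m\Big)(2t_2+4t_4).\qedhere\]
\end{proof}

For the fundamental group we need a well-known fact; see \cite[Lemma 1.5]{N83} and \cite{X91}. We include the argument.

\begin{lemma} \label{fibr}
Let $h\colon V\to B$ be a morphism with connected fibers from a smooth projective surface onto a smooth curve. Suppose that every fiber has a component of multiplicity one. Then, for every fiber $F$, smooth or not, the sequence $\pi_1(F)\to\pi_1(V)\to\pi_1(B)\to1$ is exact.
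\end{lemma}

\begin{proof}
Let $F$ be smooth. The sequence is exact for the fiber bundle $V^\circ\to B^\circ$ obtained by deleting the singular fibers. The maps $\pi_1(V^\circ)\to\pi_1(V)$ and $\pi_1(B^\circ)\to\pi_1(B)$ are onto. The kernel of the second is normally generated by small loops around the deleted points. Each such loop lifts to the boundary of a disc in $V$ transversal to a component of multiplicity one. So the first kernel maps onto the second, and exactness follows. An arbitrary fiber $F$ is a deformation retract of a neighborhood, which contains smooth fibers. Hence the image of $\pi_1(F)$ contains $\ker h_*$, and the opposite inclusion is clear.
\end{proof}

\begin{proposition} \label{inj}
The homomorphism $\rho_*\colon\pi_1(S)\to\pi_1(A)$ is injective.
\end{proposition}

\begin{proof}
Consider $h=z\circ\rho\colon S\to T$. If $u\notin\Sigma_0\cup\Sigma_4$, the fiber over $u$ is a smooth connected cover of $\{u\}\times T$, totally ramified at $12m^2$ points. If $u\in\Sigma_0\cup\Sigma_4$, the fiber is
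$$mC_u+\sum_{z(p)=u}\Gamma_p,$$
where $C_u$ is the component of $R$ over $\{u\}\times T$, and the sum is not empty. So Lemma \ref{fibr} applies. Take for $F$ the fiber over a point $u\in\Sigma_4$. All the $p$ above $u$ are then $2$-points, so $F$ is $C_u$ with disjoint spheres attached at one point each, and $\pi_1(F)=\pi_1(C_u)$. An element of $\ker\rho_*$ lies in $\ker h_*$, and therefore comes from $\pi_1(C_u)$. But $\rho$ maps $C_u$ isomorphically onto $\{u\}\times T$, whose fundamental group injects into $\pi_1(A)$.
\end{proof}

%---------------------------------------------------------------
\section{Kummer quotients and density for spin surfaces} \label{spinsec}

The involution $-1$ of $A$ lifts to $Y$ and preserves $g$. It therefore lifts to an involution $\iota$ of $S$ with $\iota^*y=y$. Over a neighborhood of $A[2]$, the function $g$ is a unit, $S$ is the hypersurface $y^m=g(x)$, and $\iota(x,y)=(-x,y)$. So the fixed points of $\iota$ are exactly the $16m$ points over $A[2]$, and their images in $S/\iota$ are ordinary double points. Let
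$$X=X_{m,k}\longrightarrow S/\iota$$
be the minimal resolution. It replaces each double point by a $(-2)$-curve, and $K_X$ is the pull-back of the Cartier divisor $K_{S/\iota}$.

\begin{proposition} \label{chernX}
The surface $X$ is minimal of general type, with
\begin{align*}
c_1^2(X)&=24m^5+24km^4-32m^3-48km^2,\\
c_2(X)&=8m^5+24km^4+24m.
\end{align*}
\end{proposition}

\begin{proof}
The map $S\to S/\iota$ is \'etale outside a finite set, so $K_S$ is also the pull-back of $K_{S/\iota}$. By Proposition \ref{chernS}, $K_X$ is nef and $K_X^2=\frac12K_S^2>0$. Moreover $e(X)=\frac12(e(S)-16m)+2\cdot16m$. Now substitute the values of $t_2$ and $t_4$.
\end{proof}

\begin{proposition} \label{simply}
We have $\pi_1(X)=1$.
\end{proposition}

\begin{proof}
Collapsing disjoint $2$-spheres to points does not change the fundamental group, so it is enough to treat $S/\iota$. Fix $x_0\in S$ over $0\in A$. Paths lift along the quotient map of a finite group action \cite[II.6.2]{B72}. As $x_0$ is fixed by $\iota$, any loop in $S/\iota$ based at the image of $x_0$ lifts to a loop $\gamma$ at $x_0$. Let $v\in\Lambda^2=\pi_1(A)$ be the class of $\rho\circ\gamma$.

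Choose a path in $\CC^2$ from $0$ to $v/2$ whose image in $A$ avoids $D$, and lift this image to a path $\delta$ in $S$ starting at $x_0$. Its endpoint lies over $A[2]$, so it is fixed by $\iota$. Hence $\delta\cdot(\iota\delta)^{-1}$ is a loop, and its class in $\pi_1(A)$ is $v/2+v/2=v$. By Proposition \ref{inj} it is homotopic to $\gamma$. Its image in $S/\iota$ is a path followed by its own reverse, which is null-homotopic.
\end{proof}

\begin{proposition} \label{spin}
If $m$ is even, then $X$ is spin.
\end{proposition}

\begin{proof}
All the $\nu_i$ are odd. By \eqref{divs}, the divisor
$$\dv(y\omega)=\sum_i(m-1+\nu_i)R_i+2\Gamma-2\rho^*P$$
has even coefficients. The form $y\omega$ is $\iota$-invariant, so it defines a rational $2$-form $\eta$ on $X$. Since $S\to S/\iota$ is \'etale away from the fixed points, $\eta$ has even order along every curve not contracted in $S/\iota$. At the fixed points $y\omega$ is regular and nonzero, so it generates the canonical sheaf of $S/\iota$ at the double points, and $\eta$ has order $0$ along the contracted curves. Thus $K_X=\dv(\eta)$ is divisible by $2$.
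\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, spin case]
The function $\lambda(x)=\frac{3+3x}{1+3x}$ maps $(0,\infty)$ onto $(1,3)$, so it is enough to treat $r=\lambda(x)$ with $x>0$. Take $k=\lceil xm\rceil$. By Proposition \ref{chernX},
\begin{equation} \label{limit}
\lim_{m\to\infty}\frac{c_1^2(X_{m,k})}{c_2(X_{m,k})}=\frac{24+24x}{8+24x}=r.
\end{equation}
For $m\equiv4\pmod 6$, these minimal surfaces of general type are simply connected and spin by Propositions \ref{simply} and \ref{spin}.
\end{proof}

\begin{example}
The spin surface $X_{8,1}$ has $c_1^2=865280$ and $c_2=360640$. Its signature is $48000$, a multiple of $16$ as Rokhlin's theorem requires. The slope of $X_{100,1}$ is about $2.941$.
\end{example}

%---------------------------------------------------------------
\section{Non-spin surfaces and surface groups} \label{other}

\begin{proposition} \label{nonspin}
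If $m$ is odd, then $X$ is not spin.
\end{proposition}

\begin{proof}
Let $p$ be a singular point of $D$. Since $p\neq-p$, the curve $\Gamma_p$ is disjoint from $\iota(\Gamma_p)=\Gamma_{-p}$. Its image in $X$ is therefore a smooth curve of self-intersection $-m$. By adjunction, $K_X$ has odd degree on it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, non-spin case]
Take $m\equiv5\pmod6$ in \eqref{limit}, and use Propositions \ref{chernX}, \ref{simply} and \ref{nonspin}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{fund}]
The map $\wp\circ h$ induces a fibration $X\to\PP^1$. Outside $\wp(T[2])$ its fibers are copies of fibers of $h$. The four remaining fibers contain the exceptional $(-2)$-curves with multiplicity one, since $z^2$ vanishes simply along the exceptional curve over $\CC^2/\pm1$.

Let $C\to\PP^1$ be a double cover branched at $2q+2$ general points, so that $C$ has genus $q$. Let $B$, $S'$, $X'$ be the base changes of $T$, $S$, $X$ from $\PP^1$ to $C$. Then $S'\to S$ is a double cover branched along $4q+4$ smooth fibers $F$ of $h$, and $K_{S'}$ is numerically the pull-back of the nef class $K_S+(2q+2)F$. Since $K_S\cdot F=-e(F)=12m^2(m-1)$, the Chern numbers of $S'$ are twice those of $S$, up to $O(m^3)$. The involution $\iota'=(\iota,\mathrm{id}_C)$ has $32m$ fixed points, and $X'$ is the minimal resolution of $S'/\iota'$. As in Proposition \ref{chernX}, $X'$ is minimal of general type, and \eqref{limit} holds for $X'$.

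Let $N\subset\pi_1(S')$ be the kernel of the map induced by $h'\colon S'\to B$. By Lemma \ref{fibr}, applied to a fiber over $\Sigma_4$, the coordinate $w$ embeds $N$ in $\pi_1(T)=\Lambda$. The fiber of $h'$ through a base point over $x_0$ is an $\iota'$-invariant copy of $h^{-1}(0)$. The loops $\delta\cdot(\iota'\delta)^{-1}$ of Proposition \ref{simply} with $v\in\{0\}\times\Lambda$ can be drawn in this fiber, so they represent all of $N$. Hence $N$ has trivial image in $\pi_1(S'/\iota')=\pi_1(X')$. A general fiber of $X'\to C$ is the isomorphic image of a fiber of $h'$, so its fundamental group has trivial image too. Lemma \ref{fibr} now gives $\pi_1(X')\simeq\pi_1(C)$.
\end{proof}

%---------------------------------------------------------------
\end{document}
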